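# Mean-field limits for Consensus-Based Optimization and Sampling without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber, Hoffmann and Vaes proved that Consensus-Based Optimization (CBO) and Consensus-Based Sampling (CBS) with $J$ particles approach their mean-field limits at rate $J^{-1/2}$. They assume that the objective is locally Lipschitz, with upper and lower bounds of the same polynomial order. We remove the growth hypothesis on every finite time interval, for CBS and for CBO with isotropic or anisotropic noise. For CBS the rate holds for every continuous objective that is bounded below. For isotropic CBO a logarithmic modulus of continuity suffices. For confining objectives, the $L^p$ estimate holds if and only if the initial law has a finite $p$-th moment. Counterexamples show that matching growth cannot be dropped for general Lipschitz noise, and that Hölder continuity is not enough for anisotropic noise.

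**Keywords.** Propagation of chaos, Consensus-Based Optimization, Consensus-Based Sampling, regularization by noise, blow-up.

## 1. Introduction

Consensus-based methods use only the values of an objective function, and are intended for problems where little is known about it. Their analysis usually passes through a mean-field equation. It is therefore natural to ask how much must be assumed about the objective for this equation to describe the particle system.

### 1.1. Consensus-Based Optimization (CBO)

Let $f\colon\mathbf R^d\to\mathbf R$ be bounded below, let $\beta>0$, and put $w=e^{-\beta(f-\inf f)}\in(0,1]$. For a probability measure $\mu$, let $\mathcal M_\beta(\mu)$ and $\mathcal C_\beta(\mu)$ be the mean and covariance of $L_\beta\mu=w\mu/\int w\,d\mu$. The CBO system [2, 3] is
$$dX^j_t=-\big(X^j_t-\mathcal M_\beta(\mu^J_t)\big)dt+S\big(X^j_t-\mathcal M_\beta(\mu^J_t)\big)dW^j_t,\qquad \mu^J_t=\frac1J\sum_{j=1}^J\delta_{X^j_t},$$
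where $S\colon\mathbf R^d\to\mathbf R^{d\times d}$ is globally Lipschitz. The standard choices are isotropic noise, $S(u)=\sqrt{2\kappa}\,|u|I$, and anisotropic noise [4], $S(u)=\sqrt{2\kappa}\operatorname{diag}(u)$, with $\kappa>0$.

### 1.2. Consensus-Based Sampling (CBS)

The CBS system [5] has the same drift and a parameter $\lambda>0$:
$$dX^j_t=-\big(X^j_t-\mathcal M_\beta(\mu^J_t)\big)dt+\sqrt{2\lambda^{-1}\mathcal C_\beta(\mu^J_t)}\,dW^j_t .$$

### 1.3. Propagation of chaos

For CBO, let $\Theta=\mathcal M_\beta$, $\theta=m$ and $\sigma(x,\theta)=S(x-m)$. For CBS, let $\Theta=(\mathcal M_\beta,\mathcal C_\beta)$, $\theta=(m,\Gamma)$ with $\Gamma\succeq0$, and $\sigma(x,\theta)=\sqrt{2\lambda^{-1}\Gamma}$. With $b(x,\theta)=m-x$, the particle systems and their mean-field limits read
$$dX^j_t=b\big(X^j_t,\Theta(\mu^J_t)\big)dt+\sigma\big(X^j_t,\Theta(\mu^J_t)\big)dW^j_t,\tag{1.1}$$
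$$d\bar X^j_t=b(\bar X^j_t,\bar\theta_t)\,dt+\sigma(\bar X^j_t,\bar\theta_t)\,dW^j_t,\qquad \bar\theta_t=\Theta(\rho_t),\quad\rho_t=\operatorname{Law}(\bar X^j_t).\tag{1.2}$$
The $W^j$ are independent Brownian motions for a filtration $(\mathcal F_t)$. The initial data $X^j_0=\bar X^j_0$ are $\mathcal F_0$-measurable and i.i.d. with law $\rho_0$. We study the estimate
$$\Big(\mathbf E\sup_{t\le T}|X^j_t-\bar X^j_t|^p\Big)^{1/p}\le CJ^{-1/2}\qquad\text{for all }1\le j\le J.\tag{1.3}$$
The closest earlier results are the following.

- Gerber, Hoffmann and Vaes [1] consider the class $\mathcal A(s,\ell,u)$ of functions with local Lipschitz constant $O((1+|x|)^s)$ and $c|x|^\ell-C\le f\le C|x|^u+C$. They prove (1.3) when $\ell=u$ and $\rho_0$ has all moments. Their refined bound needs at least $p^2+p$ moments to give this rate for $p\geq2$. For $u>\ell>0$ they outline a proof on a limited time interval, and they leave $u>\ell=0$ aside.
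- Convergence without a rate is proved in [6, 7]. For bounded Lipschitz $f$ and small noise, [8] gives a mean-square estimate for CBO that is uniform in time.
- Sun [9] proves global well-posedness of the isotropic mean-field equation when $w$ is $C^2$ and decays rapidly with its derivatives, and $\rho_0$ has four moments. Other treatments of the mean-field CBO equation appear in [10, 11].
- For uniformly elliptic McKean–Vlasov equations, rates are known with Hölder coefficients [12] and with measurable interaction in the drift [13]. Here the coefficients are unbounded ratios, and the interaction enters a diffusion coefficient that may degenerate.

### 1.4. Our contributions

Suppose that $f$ is bounded below and $\rho_0$ has all moments. We prove (1.3) in the following cases.

| Dynamics | Regularity of $f$ | Time horizon |
|---|---|---|
| CBS | continuity only | every $T$ |
| CBO, isotropic | logarithmic modulus, (Log) below | every $T$ |
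| CBO, anisotropic | (Lip) below; Hölder is not enough | every $T$ |
| CBO, any Lipschitz $S$ | (Lip) | lifetime of (1.2), which can be finite |

For the three standard dynamics this covers every class $\mathcal A(s,\ell,u)$. If $f$ grows faster than logarithmically, $p$ moments of $\rho_0$ are necessary and sufficient.

The proof combines a lower bound on the mean weight $\int w\,d\rho_t$, a bound on the particles that is polynomial in $J$, and a sharp estimate for a stopped system. It builds on several known ideas. Synchronous coupling with stopping times is used in [1, 14]. Lower bounds on mass by compactly supported test functions appear in [15], and [9] excludes blow-up by bounding the mean weight from below. Our dyadic expansion is in the spirit of stochastic sewing [16], and our gradient estimate uses reflection coupling as in [17, 18].

Section 2 contains the main theorems, which rest on the estimates of Section 3. Well-posedness is proved in Section 4, and the counterexamples are in Section 5.

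### 1.5. Notation

We write $\mu[g]=\int g\,d\mu$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mathcal R(\mu)=L_\beta\mu[\langle x\rangle^2]^{1/2}$. The set of laws with finite $p$-th moment is $\mathcal P_p$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The components of $\bar\theta_t$ are $m_t$ and, for CBS, $\Gamma_t$. Constants $c,C>0$ may change from line to line and never depend on $J$.

We use the Burkholder–Davis–Gundy (BDG) inequality for Hilbert-valued martingales, whose constants do not depend on the dimension. In particular, if $\eta_1,\dots,\eta_J$ are centered and independent, possibly conditionally on a $\sigma$-algebra, then
$$\Big\|\frac1J\sum_j\eta_j\Big\|_q\le C_qJ^{-1/2}\max_j\|\eta_j\|_q,\qquad q\ge2.\tag{1.4}$$

## 2. Main results

### 2.1. Main assumptions

**Assumption 1.** The function $f$ is continuous and bounded below, and one of the following holds:

- **(M)** $\rho_0$ has moments of all orders;
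- **(C)** $f(x)/\log|x|\to\infty$ as $|x|\to\infty$.

Under (C), $\langle x\rangle^kw(x)$ is bounded for every $k$. For CBO we also need, for some $L,s_0\ge0$,
$$|f(x)-f(y)|\wedge1\le L\langle x\rangle^{s_0}\,\omega(|x-y|)\qquad\text{whenever }|x-y|\le1.\tag{2.1}$$
We call this condition **(Lip)** if $\omega(z)=z$, and **(Log)** if $\omega(z)=\log(e/z)^{-\gamma}$ for some $\gamma>3/2$.

Every function in $\mathcal A(s,\ell,u)$ satisfies (Lip). Examples with $\ell<u$ are the two-dimensional Rosenbrock function ($\ell=1$, $u=4$) and underdetermined least squares ($\ell=0$, $u=2$). Condition (Log) allows any local Hölder exponent, and so includes penalties such as $\sum_i|x_i|^{1/2}$.

### 2.2. Well-posedness for CBO and CBS

As in [1], a solution of (1.2) is required to have $t\mapsto\bar\theta_t$ continuous.

**Theorem 2.1 (Existence).** *Under Assumption 1, the system (1.1) has a global weak solution, and (1.2) has a solution on a maximal interval $[0,T_*)$ with $T_*>0$. If $T_*<\infty$, then $\bar\theta$ is unbounded. For CBS, and for CBO with isotropic or anisotropic noise, $T_*=\infty$.*

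The results below hold for every weak solution of (1.1). For locally Lipschitz $f$ this solution is strong and unique [1, Section 2.2]. Uniqueness for (1.2) is Corollary 2.6.

### 2.3. Key preparatory lemma

Let $\mathcal L_\mu$ be the generator with coefficients $b(\cdot,\Theta(\mu))$ and $\sigma(\cdot,\Theta(\mu))$. These are bounded by $C(\langle x\rangle+\mathcal R(\mu))$, so there is $C_0$ such that
$$\mathcal L_\mu\langle x\rangle^q\le C_0q^2\langle x\rangle^{q-2}\big(\langle x\rangle^2+\mathcal R(\mu)^2\big)\qquad\text{for all }q\ge2.\tag{2.2}$$
The next lemma replaces the uniform moment bounds of [1], which rely on $\ell=u$.

**Lemma 2.2 (Polynomial bound).** *For $p,T>0$ there are $a,C$ such that every solution of (1.1) satisfies*
$$\mathbf E\Big[\sup_{t\le T}\max_j\langle X^j_t\rangle^p\,\Big|\,\mathcal F_0\Big]\le CJ^a\max_j\langle X^j_0\rangle^p.$$

*Proof.* Let $q=2+2p+\log J$ and $V_t=\sum_j\langle X^j_t\rangle^q$. Then $\mathcal R(\mu^J_t)\le V_t^{1/q}$ and $\sum_j\langle X^j_t\rangle^{q-2}\le J^{2/q}V_t^{1-2/q}$. Since $J^{2/q}\le e^2$, (2.2) shows that $e^{-9C_0q^2t}V_t/V_0$ is a positive supermartingale. Its maximal inequality and $p/q\le1/2$ give
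$$\mathbf E\Big[\sup_{t\le T}V_t^{p/q}\,\Big|\,\mathcal F_0\Big]\le2e^{9C_0pqT}V_0^{p/q}\le2e^{9C_0pqT+p}\max_j\langle X_0^j\rangle^p .$$
The prefactor is a constant times a power of $J$. ∎

### 2.4. Quantitative mean-field limit for CBO

**Theorem 2.3 (Mean-field limit for CBO).** *Let Assumption 1 hold, let $p>0$ and let $\rho_0\in\mathcal P_p$. Suppose that either $f$ satisfies (Lip), or the noise is isotropic and $f$ satisfies (Log). Then (1.3) holds for every $T<T_*$. For isotropic and anisotropic noise it therefore holds for every $T$.*

**Remark 2.4.** The moment condition and the rate are optimal, both here and for CBS.

For $J=1$, the error $Y=X^1_T-\bar X^1_T$ satisfies $|\mathbf E[Y|X_0^1]|\ge(1-e^{-T})|X_0^1|-C$ and $\mathbf E[|Y|^2|X_0^1]\le C\langle X_0^1\rangle^2$. By the Paley–Zygmund inequality, $\mathbf E|Y|^p=\infty$ unless $\rho_0\in\mathcal P_p$.

For constant $f$, we have $\mathbf E[X^j_t-\bar X^j_t|\mathcal F_0]=(1-e^{-t})(\mu^J_0[x]-\rho_0[x])$. This is of exact order $J^{-1/2}$ unless $\rho_0$ is a Dirac mass.

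We first describe the auxiliary result used in the proof. Let $\mathsf H_K$ be the set of parameters with $|\theta|\le K$ and, for CBS, $\Gamma\succeq K^{-1}I$. The coefficients $b,\sigma$ are Lipschitz on $\mathbf R^d\times\mathsf H_K$. We always take $K$ so large that $\bar\theta_t\in\mathsf H_K$ for $t\le T$.

A *control* is a progressively measurable process $\vartheta$ with values in $\mathsf H_K$. It defines particles
$$d\hat X^j_t=b(\hat X^j_t,\vartheta_t)\,dt+\sigma(\hat X^j_t,\vartheta_t)\,dW^j_t,\qquad\hat X^j_0=X^j_0,$$
with empirical measure $\hat\mu_t$. The control is *consistent* if at every time either $\vartheta_t=\bar\theta_t$, or else $\vartheta_t=\Theta(\hat\mu_t)$ and $\hat\mu_t[w]\ge1/K$.

Propositions 3.3 and 3.4 show that, for every $q\ge2$, all consistent controls satisfy
$$\Big\|\sup_{t\le T}|\hat X^j_t-\bar X^j_t|\Big\|_q\le C_{q,K}J^{-1/2}.\tag{2.3}$$
Under (C), this requires no moment of $\rho_0$. It then also holds, with the same constant, under $\mathbf P(\,\cdot\,|X^i_0\in B)$ for any $i$ and any $B$ with $\rho_0(B)>0$.

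*Proof of Theorem 2.3.* **Step 1: Stopping.** Choose $\chi\in C_c^\infty$ with $0\le\chi\le w$ and $\rho_t[\chi]\ge2c_0>0$ on $[0,T]$. Let $\Phi=(\chi,\langle x\rangle^2)$ under (M) and $\Phi=\chi$ under (C). Set
$$\tau=\inf\{t\le T:|\mu^J_t[\Phi]-\rho_t[\Phi]|\ge c_0\},\qquad\inf\emptyset=\infty .$$
Before $\tau$ we have $\mu^J_t[w]\ge c_0$ and $\mu^J_t[\langle x\rangle^2w]\le C$, so $\Theta(\mu^J_t)$ is bounded. Define $\vartheta_t=\Theta(\mu^J_t)$ for $t<\tau$ and $\vartheta_t=\bar\theta_t$ afterwards. By pathwise uniqueness for the controlled equation, $\hat X^j=X^j$ on $[0,\tau\wedge T]$. Hence $\vartheta$ is consistent, for some $K$ independent of $J$.

**Step 2: Bounding the probability of stopping.** Let $\bar\mu_t$ be the empirical measure of the $\bar X^j_t$. Itô's formula writes $\bar\mu_t[\Phi]-\rho_t[\Phi]$ as the sum of a centered i.i.d. average, a time integral of such averages, and an average of orthogonal martingales. By (1.4) and BDG, its supremum over $[0,T]$ is $O(J^{-1/2})$ in every $L^q$. By (2.3), the same holds for $\hat\mu_t[\Phi]-\bar\mu_t[\Phi]$. Markov's inequality gives
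$$\mathbf P(\tau\le T)\le\mathbf P\Big(\sup_{t\le T}|\hat\mu_t[\Phi]-\rho_t[\Phi]|\ge c_0\Big)\le C_qJ^{-q/2}\qquad\text{for all }q\ge2.\tag{2.4}$$
Under (C) the function $\Phi$ is bounded, so conditioning on $X^i_0\in B$ affects the i.i.d. average by only $O(1/J)$. Thus, under (C), we also have $\mathbf P(\tau\le T|X^i_0)\le C_qJ^{-q/2}$ almost surely.

**Step 3: Conclusion.** On $\{\tau>T\}$ the error is bounded by (2.3). On the complement, use the conditional Cauchy–Schwarz inequality, Lemma 2.2, and Lemma 3.1(a) for $\bar X^j$. For some $a$ independent of $q$,
$$\mathbf E\Big[\sup_{t\le T}|X^j_t-\bar X^j_t|^p\,1_{\tau\le T}\Big]\le CJ^a\sum_{i=1}^J\mathbf E\Big[\langle X^i_0\rangle^p\,\mathbf P(\tau\le T|\mathcal F_0)^{1/2}\Big].$$
Each summand is at most $C_qJ^{-q/4}$. Under (M) this follows from (2.4) and Cauchy–Schwarz. Under (C) it follows by conditioning on $X^i_0$, using Jensen's inequality and $\rho_0\in\mathcal P_p$. Taking $q$ large completes the proof. ∎

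### 2.5. Quantitative mean-field limit for CBS

**Theorem 2.5 (Mean-field limit for CBS).** *Let Assumption 1 hold, let $p>0$ and let $\rho_0\in\mathcal P_p$. Then CBS satisfies (1.3) for every $T$. In particular, if $\rho_0$ has all moments, (1.3) holds for every continuous $f$ that is bounded below.*

*Proof.* Suppose that $v\cdot x=c$ on the support of $\rho_0$. We have
$$|v\cdot\mathcal M_\beta(\mu)-c|^2+v^{\mathsf T}\mathcal C_\beta(\mu)v=L_\beta\mu[(v\cdot x-c)^2].$$
This is at most $\sum_j(v\cdot X^j_t-c)^2$ for $\mu=\mu^J_t$, and at most $C\,\mathbf E(v\cdot\bar X^j_t-c)^2$ for $\mu=\rho_t$. By Itô's formula and Grönwall's lemma, both dynamics stay in the hyperplane. We may therefore restrict to the affine hull of the support, the case of a point being trivial.

From now on, for CBS, we assume that $\rho_0$ is not carried by a hyperplane. The same is then true of $\rho_t$, because $\bar X^j_t$ is $e^{-t}X^j_0$ plus an independent Gaussian vector. Hence $\Gamma_t\succ0$.

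By compactness of $[0,T]$, there is $\chi\in C_c^\infty$ with $0\le\chi\le w$ such that $\Psi(x)=\chi(x)\,(1,x)\otimes(1,x)$ satisfies $\rho_t[\Psi]\succeq2c_0I$ on $[0,T]$, for some $c_0>0$. If $\mu[\Psi]\succeq c_0I$, then $\mu[w]\ge c_0$ and
$$v^{\mathsf T}\mathcal C_\beta(\mu)v\ge\mu\big[\chi\,(v\cdot x-v\cdot\mathcal M_\beta(\mu))^2\big]\ge c_0|v|^2\qquad\text{for all }v .$$
The proof of Theorem 2.3 therefore applies with $\Psi$ in place of $\chi$. ∎

**Corollary 2.6 (Uniqueness).** *In the settings of Theorems 2.3 and 2.5, the solution of (1.2) is unique, even without the hypothesis $\rho_0\in\mathcal P_p$.*

*Proof.* Couple two solutions on $[0,T]$ to the same particle system. By (2.3) and (2.4), the distance from each of them to $X^1$ tends to zero in probability as $J\to\infty$. Their joint law does not depend on $J$, so they coincide. ∎

## 3. Auxiliary results

Fix $T<T_*$, $K$, $q\ge2$ and a control $\vartheta$. Write
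$$\delta_t=|\vartheta_t-\bar\theta_t|\le2K,\qquad[\![\xi]\!]_I=\Big\|\Big(\int_I|\xi_t|^2dt\Big)^{1/2}\Big\|_q .$$
Constants do not depend on the control. Under (C), the initial law enters this section only through averages of bounded i.i.d. variables. Conditioning on $X^i_0\in B$ affects one term of such an average, which has size $O(1/J)$. The conditional version of (2.3) thus follows from the same proofs.

### 3.1. Moment estimates

**Lemma 3.1.** *Let $k\in\mathbf R$ and $s\le t\le T$.*

(a) *We have $\mathbf E[\sup_{u\in[s,T]}\langle\hat X^j_u\rangle^k|\mathcal F_s]\le C\langle\hat X^j_s\rangle^k$ and $\mathbf E[|\hat X^j_t-\hat X^j_s|^q|\mathcal F_s]\le C\langle\hat X^j_s\rangle^q(t-s)^{q/2}$.*

(b) *Let $D$ be an Itô process in a Euclidean space with $D_s=0$. Suppose that its drift and the Frobenius norm of its diffusion coefficient are at most $C(|D|+\delta)$. Then $\|\sup_{[s,t]}|D|\|_q\le C[\![\delta]\!]_{[s,t]}$, independently of the dimension.*

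(c) *If $k\le0$ or (M) holds, there is a constant $B$ with $\|(\hat\mu_t[\langle x\rangle^k]-B)_+\|_q\le CJ^{-1/2}$.*

*Proof.* The drift and diffusion coefficient of $\langle\hat X^j\rangle^k$ are at most $C\langle\hat X^j\rangle^k$. Parts (a) and (b) then follow from BDG and Grönwall's lemma. Part (c) is trivial for $k\le0$. Under (M), $e^{-Ct}\hat\mu_t[\langle x\rangle^k]$ is at most $\mu^J_0[\langle x\rangle^k]$ plus an average of orthogonal martingales. Apply (1.4) to the first term, and BDG with (a) to the second. ∎

By (b), estimate (2.3) follows once we show $[\![\delta]\!]_{[0,T]}\le CJ^{-1/2}$.

### 3.2. Consistent controls for CBO

Assume the hypotheses of Theorem 2.3 on $f$ and $S$. Let $G_t(x)=(x-m_t)w(x)$. Then $\rho_t[G_t]=0$, and a consistent control satisfies
$$\delta_t\le K|\hat\mu_t[G_t]|.\tag{3.1}$$
Set $r=s_0+1$ under (M) and $r=-1$ under (C). Then $|G_t(x)|\le C\langle x\rangle^r$, and (2.1) gives
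$$|G_t(x)-G_t(y)|\le C\langle x\rangle^r|x-y|+C\langle x\rangle^{r-1}|x-m_t|\,\omega(|x-y|),\qquad|x-y|\le1.\tag{3.2}$$
The irregular term vanishes at $m_t$, which is exactly where isotropic noise degenerates.

Let $P_{s,t}$ be the transition operators of the equation with coefficients $b(\cdot,\bar\theta_t)$ and $\sigma(\cdot,\bar\theta_t)$. For a dyadic interval $Q=[s,s+2^{-k}T)\subset[0,T)$, said to be of level $k$, define
$$U_Q\colon\mathbf R^d\to L^2(Q;\mathbf R^d),\qquad U_Q(x)(t)=P_{s,t}G_t(x).$$

**Lemma 3.2 (Gradient estimate).** *There is a summable sequence $(\varepsilon_k)$ such that, for $Q$ of level $k$,*
$$\|U_Q(x)-U_Q(y)\|_{L^2(Q)}\le\varepsilon_k\big(\langle x\rangle^r+\langle y\rangle^r\big)|x-y|.$$

*Proof.* Under (Lip), $|G_t(x)-G_t(y)|\le C(\langle x\rangle^r+\langle y\rangle^r)|x-y|$ for all $x,y$. Synchronous coupling and Cauchy–Schwarz give the claim with $\varepsilon_k=C2^{-k/2}$.

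Now assume (Log) and isotropic noise. Start two solutions $X,X'$ from $x\neq y$ at time $s$. Put
$$D=|X-X'|,\quad\mathsf e=(X-X')/D,\quad\varsigma=\sqrt{2\kappa}\,|X-m_t|,\quad\varsigma'=\sqrt{2\kappa}\,|X'-m_t|.$$
Drive $X$ by $dW$. Drive $X'$ by $(I-2\mathsf e\mathsf e^{\mathsf T})dW$ until the processes meet, and let them coincide afterwards. By Lévy's characterization, both have transition operators $P_{s,t}$. Before they meet,
$$dD=\Big(-D+\frac{(d-1)(\varsigma-\varsigma')^2}{2D}\Big)dt+(\varsigma+\varsigma')\,\mathsf e\cdot dW,$$
and the drift is at most $CD$.

Let $\psi(z)=z^{-1}\log(e/z)^{1/2-\gamma}$ on $(0,1]$ and $\psi=1$ on $[1,\infty)$. This function is integrable at zero because $\gamma>3/2$. Define
$$\phi(0)=0,\qquad\phi'(z)=\exp\Big(-2|r|z-\int_0^z\psi\Big).$$
Then $\phi$ is concave and comparable to $z\wedge1$. Moreover $\phi'\ge c$ on $[0,1]$, and $\frac12\phi''+|r|\phi'=-\frac12\psi\phi'$.

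The covariation rate of $\langle X\rangle^r$ and $D$ is at most $|r|\langle X\rangle^r(\varsigma+\varsigma')^2$. So the drift of $\langle X\rangle^r\phi(D)$ is at most
$$C\langle X\rangle^r\phi(D)-\tfrac12\langle X\rangle^r(\varsigma+\varsigma')^2\psi(D)\phi'(D).$$
Localization and Grönwall's lemma yield
$$\sup_{t\in Q}\mathbf E\big[\langle X_t\rangle^r(D_t\wedge1)\big]+\mathbf E\int_Q\langle X_t\rangle^r\varsigma_t^2\,\psi(D_t)1_{0<D_t\le1}\,dt\le C\langle x\rangle^r|x-y|.\tag{3.3}$$
The same holds with the two processes exchanged.

Let $l=2^{-k/4}$. By (3.2) and the bound on $|G_t|$,
$$|G_t(X_t)-G_t(X_t')|\le\frac Cl\big(\langle X_t\rangle^r+\langle X'_t\rangle^r\big)(D_t\wedge1)+C\langle X_t\rangle^r\varsigma_t\,\omega(D_t)1_{0<D_t\le l}.$$
For $z\le l$ we have $\omega(z)^2\le C(1+k)^{-\gamma-1/2}z\psi(z)$. By Cauchy–Schwarz, the squared expectation of the last term is at most
$$C(1+k)^{-\gamma-1/2}\,\mathbf E\big[\langle X_t\rangle^r(D_t\wedge1)\big]\,\mathbf E\big[\langle X_t\rangle^r\varsigma_t^2\psi(D_t)1_{0<D_t\le1}\big].$$
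Integrating over $Q$ and using (3.3) proves the claim with $\varepsilon_k=C2^{-k/4}+C(1+k)^{-\gamma/2-1/4}$, which is summable. ∎

**Proposition 3.3.** *Consistent controls for CBO satisfy (2.3).*

*Proof.* Fix a dyadic interval $I$ of level $n$ with left endpoint $a$. For $t\in I$ and $k\ge n$, let $t_k$ be the left endpoint of the level-$k$ interval containing $t$, and put $A_k(t)=\hat\mu_{t_k}[P_{t_k,t}G_t]$. By continuity, $A_k(t)\to\hat\mu_t[G_t]$. Fatou's lemma gives
$$[\![\hat\mu[G]]\!]_I\le[\![A_n]\!]_I+\sum_{k\ge n}[\![A_{k+1}-A_k]\!]_I.\tag{3.4}$$

Let $Q\subset I$ have level $k$, left half $[s,s')$ and right half $Q^+$. Let $Y^{j,Q}$ be the particles controlled by $\vartheta$ before $s$ and by $\bar\theta$ afterwards. On the left half $A_{k+1}=A_k$. On $Q^+$, the Markov property gives $A_{k+1}-A_k=N_Q+R_Q$, where, with $U=U_{Q^+}$,
$$N_Q=\frac1J\sum_j\Big(U(Y^{j,Q}_{s'})-\mathbf E[U(Y^{j,Q}_{s'})|\mathcal F_s]\Big),\qquad R_Q=\frac1J\sum_j\Big(U(\hat X^j_{s'})-U(Y^{j,Q}_{s'})\Big).$$
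We extend both by zero outside $Q^+$. Sums over $Q$ below run over the level-$k$ subintervals of $I$.

**Bounding $N_Q$.** Given $\mathcal F_s$, the summands are independent and centered. By (1.4) and Lemmas 3.2 and 3.1(a),
$$[\![N_Q]\!]_{Q^+}\le CJ^{-1/2}\max_j[\![U(Y^{j,Q}_{s'})-U(\hat X^j_s)]\!]_{Q^+}\le C\varepsilon_{k+1}J^{-1/2}|Q|^{1/2}\max_j\|\langle\hat X^j_s\rangle^{r+1}\|_q .$$
The last factor is bounded under both (M) and (C). Minkowski's inequality gives $[\![\sum_QN_Q]\!]_I\le C\varepsilon_{k+1}J^{-1/2}$.

**Bounding $R_Q$.** Put $V_Q^2=\frac1J\sum_j|\hat X^j_{s'}-Y^{j,Q}_{s'}|^2$. Use Lemma 3.2, Cauchy–Schwarz, and Lemma 3.1(c) for both controlled systems. This gives
$$\|R_Q\|_{L^2(Q^+)}\le C\varepsilon_{k+1}(1+E_Q)V_Q,\qquad\text{with }\|E_Q\|_{2q}\le CJ^{-1/2}.$$
Apply Lemma 3.1(b) to the vector $(J^{-1/2}(\hat X^j-Y^{j,Q}))_{j,Q}$, with each component stopped at the midpoint of its interval. Only one $Q$ is active at any time, so $\|(\sum_QV_Q^2)^{1/2}\|_q\le C[\![\delta]\!]_I$. Since $\delta$ is bounded, we also have $\|V_Q\|_{2q}\le C|Q|^{1/2}$. Therefore
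$$\Big[\!\!\Big[\sum_QR_Q\Big]\!\!\Big]_I\le C\varepsilon_{k+1}\Big([\![\delta]\!]_I+\Big(\sum_Q\|E_Q\|_{2q}^2\|V_Q\|_{2q}^2\Big)^{1/2}\Big)\le C\varepsilon_{k+1}\big([\![\delta]\!]_I+J^{-1/2}\big).$$

**Bounding $A_n$.** Write
$$A_n=\frac1J\sum_j\big(U_I(\hat X^j_a)-U_I(\bar X^j_a)\big)+\frac1J\sum_jU_I(\bar X^j_a).$$
The first average is treated like $R_Q$. The second is i.i.d., with terms bounded by $C\langle\bar X^j_a\rangle^r$, and is centered because $\rho_t[G_t]=0$. Thus $[\![A_n]\!]_I\le C([\![\delta]\!]_{[0,a]}+J^{-1/2})$.

**Conclusion.** By (3.1) and (3.4), with $C$ independent of $n$,
$$[\![\delta]\!]_I\le CJ^{-1/2}+C[\![\delta]\!]_{[0,a]}+C\Big(\sum_{k>n}\varepsilon_k\Big)[\![\delta]\!]_I .$$
Fix $n$ so that the last coefficient is at most $1/2$, and absorb this term. Induction over the $2^n$ intervals of level $n$ gives $[\![\delta]\!]_{[0,T]}\le CJ^{-1/2}$. ∎

### 3.3. Consistent controls for CBS

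For merely continuous $f$, the contributions of different scales need not be summable, and we sum their squares instead. We use three classical results. Here $1<\nu<\infty$, and $\mathsf M$ is the Hardy–Littlewood maximal operator.

- **Krylov's estimate** [19, Chapter 2]. If an Itô process $Y$ in $\mathbf R^d$ has bounded drift and bounded, uniformly elliptic diffusion matrix, then $\mathbf E[\int_0^T|F(s,Y_s)|ds\,|\mathcal F_0]\le C\|F\|_{L^{d+1}([0,T]\times\mathbf R^d)}$.
- **The Littlewood–Paley inequality** [20, Theorem B]. Let $\psi$ have an integrable radially decreasing majorant and satisfy $|\hat\psi(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. Let $\psi_n$ be its $L^1$-normalized dilates along a geometric sequence of scales. Then $\|(\sum_n|\psi_n*F|^2)^{1/2}\|_{L^\nu}\le C\|F\|_{L^\nu}$.
- **The Fefferman–Stein inequality** [21]: $\|(\sum_n(\mathsf MF_n)^2)^{1/2}\|_{L^\nu}\le C\|(\sum_n|F_n|^2)^{1/2}\|_{L^\nu}$.

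**Proposition 3.4.** *Under Assumption 1, consistent controls for CBS satisfy (2.3).*

*Proof.* Let $g=(w,xw,(x\otimes x)w)$. It is continuous and $|g|\le C\langle x\rangle^r$, where now $r=2$ under (M) and $r=-1$ under (C). The value $\Theta(\mu)$ is a locally Lipschitz function of $\mu[g]$, so consistency implies
$$\delta_t\le C|\hat\mu_t[g]-\rho_t[g]|.\tag{3.5}$$

Write $\vartheta=(m^\vartheta,\Gamma^\vartheta)$ and $A_s=2\lambda^{-1}e^{2s}\Gamma^\vartheta_s$, with $A_s=I$ for $s<0$. Fix $\Lambda>1$ with $\Lambda^{-1}I\preceq A_s\preceq\Lambda I$. Set
$$\pi_s=(a_s,\Sigma_s)=\int_0^s(e^um^\vartheta_u,A_u)\,du,$$
and define $\bar\pi_s$ in the same way from $\bar\theta$. Then $d(e^s\hat X^j_s-a_s)=\sqrt{A_s}\,dW^j_s$.

Let $H_\Sigma$ denote convolution with $\mathcal N(0,\Sigma)$. Fix $t\in(0,T]$. For $\pi=(a,\Sigma)$ with $\Sigma\succ\Sigma_s$, put
$$\mathcal U_s(\pi)=\frac1J\sum_j\big(H_{e^{-2t}(\Sigma-\Sigma_s)}g\big)\big(e^{-t}(e^s\hat X^j_s-a_s+a)\big).$$
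By Itô's formula, $\mathcal U_s(\pi)$ has no drift in $s$, whatever the control. Also $\mathcal U_s(\pi_t)\to\hat\mu_t[g]$ as $s\uparrow t$. The parameter $\pi_t$ is not known at time $s$, so we compare it with a prediction made from the past.

**Step 1: Decomposition into scales.** Let $\varrho=1-1/(2\Lambda^2)$, $h_n=T\varrho^n$ and $t_n=(t-h_n)_+$. We use only those $n\geq 0$ with $h_{n+1}<t$. For such $n$ put $h=t-t_n\in[\varrho h_n,h_n]$, and note that $t_{n+1}-t_n\le(1-\varrho)h$.

For $\zeta=(\alpha,\mathsf A)$ in the convex body $\mathcal D=\{|\alpha|\le Ke^T\sqrt T,\ \Lambda^{-1}I\preceq\mathsf A\preceq\Lambda I\}$, define
$$\pi^n(\zeta)=\pi_{t_n}+(\sqrt h\,\alpha,h\mathsf A),\qquad F_n(\zeta)=\mathcal U_{t_{n+1}}(\pi^n(\zeta))-\mathcal U_{t_n}(\pi^n(\zeta)).$$
The matrix component $\Sigma$ of $\pi^n(\zeta)$ satisfies $\frac h{2\Lambda}I\preceq\Sigma-\Sigma_s\preceq\Lambda hI$ for $s\in[t_n,t_{n+1}]$. Let $\zeta_n\in\mathcal D$ solve $\pi^n(\zeta_n)=\pi_t$. Then
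$$\hat\mu_t[g]-\mathcal U_0(\pi_t)=\sum_nF_n(\zeta_n).\tag{3.6}$$

Our prediction of $\zeta_n$ is the $\mathcal F_{t_n}$-measurable point $\hat\zeta_n=(0,h_n^{-1}\int_{t-2h_n}^{t-h_n}A_s\,ds)\in\mathcal D$. The first component of $\zeta_n$ is $O(\sqrt{h_n})$, and $h=h_n$ for all indices but the first. Hence
$$V_t^2:=\sum_n|\zeta_n-\hat\zeta_n|^2\le C+\sum_{n\ge0}h_n^{-2}\Big|\int_{t-h_n}^tA_s\,ds-\int_{t-2h_n}^{t-h_n}A_s\,ds\Big|^2.$$
Apply the Littlewood–Paley inequality with $\psi=1_{[0,1]}-1_{[1,2]}$ to each path of $A1_{[-2T,T]}$. It gives
$$\int_0^TV_t^{2q}\,dt\le C\quad\text{almost surely}.\tag{3.7}$$

**Step 2: Martingale estimates.** For a small constant $c_1$ and a large constant $C_1$, set
$$O_n(x)=\sqrt{h_n}\Big(H_{C_1h_nI}\big|\nabla H_{c_1h_nI}\,g\big|(x)+\langle x\rangle^{r+1}\Big).$$
For $s\in[t_n,t_{n+1}]$, each summand of $\mathcal U_s(\pi^n(\zeta))$ has the form $H_{\Sigma'}g(y)$ with $2c_1h_nI\preceq\Sigma'\preceq\Lambda h_nI$. With $x=\hat X^j_s$, the point $y$ satisfies $|y-x|\le C(\sqrt{h_n}+h_n|x|)$, and $\langle y\rangle$ is comparable to $\langle x\rangle$. We claim that
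$$h_n^{k/2}|\nabla^kH_{\Sigma'}g(y)|\le C_kO_n(x),\qquad k\ge1.\tag{3.8}$$
If $h_n\langle x\rangle^2>1$, the left side is at most $C_k\langle x\rangle^r$, which suffices. Otherwise $|y-x|\le C\sqrt{h_n}$. In that case write $\nabla^kH_{\Sigma'}g=\nabla^{k-1}H_{\Sigma'-c_1h_nI}\nabla H_{c_1h_nI}g$, and bound the differentiated kernel by a wider Gaussian centered at $x$.

Let $\mathcal H$ be an $L^2$-Sobolev space on $\mathcal D$, of order high enough to embed in $C^1(\mathcal D)$. A derivative in $\alpha$ acts as a bounded multiple of $\sqrt h\,\nabla$, and a derivative in $\mathsf A$ as one of $h\nabla^2$. By Itô's formula and (3.8), $F_n$ is thus an average over $j$ of $\mathcal H$-valued integrals against $W^j$ on $[t_n,t_{n+1}]$. The integrands have norm at most $Ch_n^{-1/2}O_n(\hat X^j_s)$. Put
$$B_t^2=\frac1J\sum_j\sum_{n\ge0}\frac1{h_n}\int_{(t-h_n)_+}^tO_n(\hat X^j_s)^2\,ds .$$
Apply BDG to the martingale with increments $F_n(\hat\zeta_n)$, and also in $\ell^2(\mathcal H)$. For sums over any finite range of indices,
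$$\Big\|\sum_nF_n(\hat\zeta_n)\Big\|_{2q}+\Big\|\Big(\sum_n\|F_n\|_{\mathcal H}^2\Big)^{1/2}\Big\|_{2q}\le CJ^{-1/2}\|B_t\|_{2q}.$$
Moreover $|F_n(\zeta_n)-F_n(\hat\zeta_n)|\le C\|F_n\|_{\mathcal H}|\zeta_n-\hat\zeta_n|$. By (3.6), Cauchy–Schwarz and Fatou's lemma,
$$\|\hat\mu_t[g]-\mathcal U_0(\pi_t)\|_q\le CJ^{-1/2}\,\mathsf k(t),\qquad\mathsf k(t)=\|B_t\|_{2q}(1+\|V_t\|_{2q}).\tag{3.9}$$

**Step 3: Bounding $\mathsf k$.** Let $O^2=\sum_nO_n^2$. For $\varphi\ge0$ supported in $[0,T]$, Fubini's theorem gives
$$\int_0^T\varphi(t)B_t^2\,dt\le\frac2J\sum_j\int_0^T\mathsf M\varphi(s)\,O(\hat X^j_s)^2\,ds .$$
By duality and the maximal theorem, $\int_0^TB_t^{2q}dt\le\frac CJ\sum_j\int_0^TO(\hat X^j_s)^{2q}ds$.

We have $O\le\mathcal Sg+C\langle x\rangle^{r+1}$, where
$$\mathcal Sg=\Big(\sum_nh_n\big(H_{C_1h_nI}|\nabla H_{c_1h_nI}g|\big)^2\Big)^{1/2}.$$
Gaussian averages are dominated by $\mathsf M$. The Fefferman–Stein and Littlewood–Paley inequalities therefore show that $\mathcal S$ is bounded on every $L^\nu$, $1<\nu<\infty$. Under (C), $g$ lies in all these spaces, and so does $\mathcal Sg$.

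Under (M), split $g$ into its parts inside and outside a ball $B(z,2)$. On $B(z,1)$, the outer part contributes at most $Ce^{-c/h_n}\langle z\rangle^2$ at scale $n$. Thus $\|\mathcal Sg\|_{L^\nu(B(z,1))}\le C\langle z\rangle^2$, and $\langle x\rangle^{-d-3}\mathcal Sg$ lies in every $L^\nu$.

Now apply Krylov's estimate to $e^s\hat X^j_s$. Under (M), first separate the polynomial weight by Cauchy–Schwarz and bound it by Lemma 3.1(a). In both cases $\mathbf E\int_0^TO(\hat X^j_s)^{2q}ds\le C$. Together with (3.7), this gives $\|\mathsf k\|_{L^2(0,T)}\le C$.

**Step 4: The initial term.** We have $\mathcal U_0(\pi)=\mu^J_0[v^\pi_t]$, where $v^\pi_t(x)=H_{e^{-2t}\Sigma}g(e^{-t}(x+a))$. Since $\rho_0[v^{\bar\pi_t}_t]=\rho_t[g]$, (1.4) gives
$$\|\mathcal U_0(\bar\pi_t)-\rho_t[g]\|_q\le CJ^{-1/2}.$$
Both $\pi_t$ and $\bar\pi_t$ lie in the convex set $\Pi_t=\{|a|\le Ke^Tt,\ \Lambda^{-1}tI\preceq\Sigma\preceq\Lambda tI\}$. Derivatives of the Gaussian kernel annihilate constants, so
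$$o_t(x):=t\sup_{\pi\in\Pi_t}|\nabla_\pi v^\pi_t(x)|\le C\sup_{|a|\le Ke^Tt}\int\big|g(e^{-t}(x+a)+\sqrt t\,z)-g(x)\big|e^{-c|z|^2}dz .$$
Hence $o_t\le C\langle x\rangle^r$. By continuity of $g$ and dominated convergence, $\rho_0[o_t]\to0$ as $t\to0$.

Let $y(t)=\|\delta_t\|_q$. We have $|\pi_t-\bar\pi_t|\le C\int_0^t\delta_s\,ds\le Ct$ and $\|\mu^J_0[o_t]-\rho_0[o_t]\|_q\le CJ^{-1/2}$. Combining these bounds with (3.5) and (3.9) yields
$$y(t)\le CJ^{-1/2}(1+\mathsf k(t))+C\rho_0[o_t]\,\frac1t\int_0^ty(s)\,ds .$$
Choose $T_0>0$ such that $C\rho_0[o_t]\le1/4$ for $t\le T_0$. Hardy's inequality in $L^2$, whose constant is $2$, gives $\|y\|_{L^2(0,T_0)}\le CJ^{-1/2}$. Grönwall's lemma extends this bound to $(0,T)$. Finally, $[\![\delta]\!]_{[0,T]}\le\|y\|_{L^2(0,T)}$ by Minkowski's inequality. ∎

## 4. Proof of the well-posedness results

We prove Theorem 2.1. The particle system has continuous coefficients of linear growth, because $\mathcal R(\mu^J)\le\max_j\langle X^j\rangle$. Global weak existence follows from Skorokhod's theorem [22, Section IV.2].

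### 4.1. Local existence for the mean-field equation

Following [1, 3], we seek $\bar\theta$ as a fixed point. Let $\mathcal K$ be the closed convex set of continuous parameter paths on $[0,h]$, $h\le1$, that stay within distance $1$ of $\Theta(\rho_0)$. For $\theta\in\mathcal K$, let $X^\theta$ solve the equation with coefficients $b(\cdot,\theta_t)$, $\sigma(\cdot,\theta_t)$ and initial law $\rho_0$.

The bounds of Lemma 3.1(a) need only boundedness of $\theta$. They show that the path laws of the $X^\theta$ are tight, so $\mathbf Ew(X^\theta_t)\ge c$. The variables $\langle X^\theta_t\rangle^2w(X^\theta_t)$ are uniformly integrable under either (M) or (C). Hence the paths $t\mapsto\Theta(\operatorname{Law}X^\theta_t)$ are equicontinuous, and they belong to $\mathcal K$ if $h$ is small. They depend continuously on $\theta$, by BDG, Grönwall's lemma and continuity of the matrix square root. Schauder's theorem gives a solution, which we extend to a maximal one.

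If $T_*<\infty$ and $\bar\theta$ were bounded, then $\bar X$ and $\bar\theta$ would extend continuously to $T_*$. Assumption 1 would still hold there, and we could restart. So $\bar\theta$ is unbounded.

### 4.2. A lower bound on the mean weight

Consider CBS, or CBO with isotropic or anisotropic noise, and suppose for contradiction that $T_*<\infty$. Put
$$Z_t=\rho_t[w],\qquad M_t=1+\sup_{s\le t}\mathcal R(\rho_s)\ge2.$$
Since $|m_t|^2$ and $\operatorname{tr}\Gamma_t$ are at most $M_t^2$, we have $M_t\to\infty$ as $t\uparrow T_*$.

**Lemma 4.1.** *There is $N>0$ such that $Z_t\ge M_t^{-N}$ for all $t<T_*$.*

*Proof.* As $M_t\ge2$, constant factors can be absorbed into the exponent.

**CBS.** Given $X_0$, the vector $\bar X_t$ is Gaussian with mean $Y_t$ and covariance $\Sigma_t$, where
$$\dot Y=m_t-Y,\qquad\dot\Sigma=-2\Sigma+2\lambda^{-1}\Gamma_t .$$
By the reduction in Section 2.5, $\Gamma_t\succ0$, and so $\Sigma_t\succ0$ for $t>0$. With $v=\Sigma_t^{-1}(x-Y_t)$,
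$$\tilde Z_t:=\det(2\pi\Sigma_t)^{1/2}Z_t=\mathbf E\int w(x)\exp\big(-\tfrac12(x-Y_t)\cdot v\big)\,dx .$$
The time derivative of the exponent is
$$v\cdot\dot Y+\tfrac12v^{\mathsf T}\dot\Sigma v=v\cdot(m_t-x)+\lambda^{-1}v^{\mathsf T}\Gamma_tv\ge-\tfrac\lambda4(x-m_t)^{\mathsf T}\Gamma_t^{-1}(x-m_t).$$
Either (M) or (C) justifies differentiation under the integrals. The measure $L_\beta\rho_t$ has mean $m_t$ and covariance $\Gamma_t$, so $\tilde Z_t'\ge-\frac{\lambda d}4\tilde Z_t$. Since $\Sigma_t\preceq CM_t^2I$, we obtain $Z_t\ge cM_t^{-d}$ on $[T_*/2,T_*)$. On $[0,T_*/2]$, the function $Z$ is continuous and positive.

**Isotropic CBO.** Choose $R$ with $\rho_0(|x|\le R/2)\ge1/2$, and fix $t<T_*$. We use a test function supported in a ball that shrinks only when $m_s$ is far outside it. Solve
$$\dot V_s=-(|m_s|^2-4V_s)_+\ \text{ on }[0,t],\qquad V_t=R^2.$$
Then $R^2\le V_s\le R^2+T_*M_t^2$. Let $z=(1-|x|^2/V_s)_+$ and $A=|x-m_s|^2/V_s$.

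Where $z>0$ we have $A\le10+2|\dot V|/V$. There we also have $|\dot V|/V\le4A$, because $\dot V\ne0$ forces $|x-m_s|\ge|m_s|/2$. Consequently
$$\begin{aligned}(\partial_s+\mathcal L_{\rho_s})z^3&\ge-12z^2A-6z^2\sqrt A+\kappa A\big(24z(1-z)-6dz^2\big)\\&\ge A(23\kappa z-Cz^2)-9\kappa^{-1}z^3\\&\ge-C(1+A)z^3\ \ge\ -C\big(1+|\dot V|/V\big)z^3 .\end{aligned}$$
Itô's formula gives $\rho_t(|x|\le R)\ge c(V_t/V_0)^C\ge cM_t^{-2C}$. Since $w$ is bounded below on this ball, the claim follows.

**Anisotropic CBO.** Given $X_0$, the coordinates of $\bar X$ are independent, and each has the generator just treated with $d=1$. Multiplying the $d$ bounds gives $\rho_t([-R,R]^d)\ge cM_t^{-C}$. ∎

### 4.3. No blow-up in finite time

Under (C), take $k=2N+2$. By Jensen's inequality,
$$\mathcal R(\rho_t)\le\big(Z_t^{-1}\sup_x\langle x\rangle^kw(x)\big)^{1/k}\le CM_t^{1/2}.$$
So $M_t$ is bounded, a contradiction.

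Under (M), fix $t_1<T_*$ with $26C_0N(T_*-t_1)\le1/4$, where $C_0$ is the constant in (2.2). For $t_2\in(t_1,T_*)$ and $s\in[t_1,t_2]$, put
$$M=M_{t_2},\quad q=2+N\log M,\quad E=\{\langle\bar X_{t_1}\rangle\le\sqrt M\},\quad y_s=\|\langle\bar X_s\rangle1_E\|_q .$$
Lemma 4.1 gives $Z_s^{-1/q}\le e$. By Jensen's inequality for the weighted measure,
$$\mathcal R(\rho_s)\le e\,y_s+M^{N/2}\big(\mathbf E[\langle\bar X_s\rangle^21_{E^c}]\big)^{1/2}.$$
Now $\mathbf E[\langle\bar X_s\rangle^2|\mathcal F_{t_1}]\le C(\langle\bar X_{t_1}\rangle^2+M^2)$, and $\bar X_{t_1}$ has all moments. For $t_2$ close to $T_*$, the second term is therefore at most $1$, and $y_s\ge1/2$. Thus $\mathcal R(\rho_s)\le5y_s$.

By (2.2), $\frac d{ds}y_s^q\le26C_0q^2y_s^q$. Hence
$$y_s\le\sqrt M\,e^{26C_0q(T_*-t_1)}\le CM^{3/4}.$$
This gives $M\le M_{t_1}+CM^{3/4}$, which is impossible as $t_2\uparrow T_*$. Theorem 2.1 is proved. ∎

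## 5. Counterexamples and perspectives for future work

### 5.1. Matching growth is needed for general noise

The theorem of [1] allows any Lipschitz $S$. In that generality, its restriction $\ell=u$ is sharp.

**Proposition 5.1.** *Let $d=2$, $S=0$ and $u>\ell\ge0$. There are $s$, a function $f\in\mathcal A(s,\ell,u)$ and a law $\rho_0$ with all moments such that $T_*\le\log2$. Moreover, for every $t\ge T_*$, $|X^1_t|\to\infty$ in probability as $J\to\infty$.*

*Proof.* Choose $\ell'\in(\ell,u)$, $\nu\in(\ell'/u,1)$ and a positive integer $k$ with $\nu+1/k<1$. Let $\chi\colon\mathbf R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $z=(x,y)$ set
$$f(z)=\langle z\rangle^\ell+\langle z\rangle^u\,\chi\big(x(|y|-1)_+^k\big).$$
This function lies in $\mathcal A(s,\ell,u)$ for large $s$. Start from $(a_0+\xi,\pm2)$, where $a_0>1$ is a large constant, $\mathbf P(\xi>x)=e^{-x^{\ell'}}$ for $x\ge0$, and the sign is fair and independent of $\xi$.

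By uniqueness and symmetry, the mean-field solution is $(a_t+e^{-t}\xi,\pm2e^{-t})$. Here $\dot a_t=m^{(1)}_t-a_t\ge0$, where $m^{(1)}$ is the first coordinate of $m$.

Let $R_t=(2e^{-t}-1)^{-k}$. We claim that $a_t>R_t^\nu$ for $t<T_*\wedge\log2$. Otherwise consider the first time of equality, at which $R=R_t\ge a_0^{1/\nu}$ is large. At that time:

- on the part of the support where $x\le R$, we have $f\ge R^{\nu u}$;
- on the event $4R\le\xi\le5R$, which has probability at least $\frac12e^{-(4R)^{\ell'}}$, we have $2R\le x\le6R$ and $f\le CR^\ell$.

Since $\nu u>\ell'>\ell$, the measure $L_\beta\rho_t$ gives mass at least $1/2$ to $\{x>R\}$. Hence
$$\dot a_t\ge R/2-R^\nu>2kR^{\nu+1/k}\ge\tfrac d{dt}R_t^\nu,$$
which is impossible at a first time of equality. The claim follows, and so $T_*\le\log2$.

If $a$ were bounded on $[0,T_*)$, then $m$ would be bounded too. Thus $a_t\uparrow\infty$. In the particle system the first coordinates stay positive, and $e^t$ times each of them is nondecreasing. Applying Theorem 2.3 at times just below $T_*$ gives the last assertion. ∎

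### 5.2. Hölder continuity is not enough for anisotropic noise

**Proposition 5.2.** *Let $d=2$ and $0<\alpha<1$. There are a bounded $\alpha$-Hölder function $f$, a finitely supported $\rho_0$ and solutions of anisotropic CBO for which (1.3) fails with $p=4$, for every $T>0$.*

*Proof.* Let $v(y)=1+(|y|^\alpha\wedge1)$ and
$$f(x,y)=-\beta^{-1}\log v(y),\qquad\rho_0=\tfrac12\delta_{(1,0)}+\tfrac14\delta_{(0,1)}+\tfrac14\delta_{(0,-1)}.$$
In this proof the particles are written $(X^j,Y^j)$. The $Y^j$ form a closed system. Take an exchangeable weak solution of it, and drive the linear equations for the $X^j$ by independent Brownian motions.

In dimension one the two types of noise give the same laws. Corollary 2.6 and symmetry therefore give $m^{(2)}\equiv0$, so $\bar Y^j_t$ is $Y^j_0$ times a geometric Brownian motion.

Suppose that (1.3) holds with $p=4$. Since $m^{(1)}_0=1/3$, we may shrink $T$ so that $\mathbf E[\bar X^1_t|Y^1_0=0]-m^{(1)}_t\ge1/2$ on $[0,T]$. In either coordinate, let $\Delta^j$ be the error of particle $j$ and $\eta$ the error of the weighted mean. For $E\in\mathcal F_0$, Itô's formula gives
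$$\mathbf E[(\Delta^1_t-\Delta^2_t)^2;E]=2\kappa\int_0^te^{2(s-t)}\sum_{j=1,2}\mathbf E[(\Delta^j_s-\eta_s)^2;E]\,ds.\tag{5.1}$$

**First coordinate.** With $E=\Omega$, (5.1) gives $\int_0^T\mathbf E\eta_t^2\,dt\le C/J$. We have $\mu^J_t[(x-m^{(1)}_t)v]=\eta_t\mu^J_t[v]$ and $\rho_t[(x-m^{(1)}_t)v]=0$. Exchangeability and (1.3) then yield
$$\int_0^T\Big|\mathbf E\big[(\bar X^1_t-m^{(1)}_t)\big(v(Y^1_t)-v(\bar Y^1_t)\big)\big]\Big|\,dt\le CJ^{-1/2}.$$
The event $Y^1_0\ne0$ contributes $O(J^{-1/2})$, because $|v(y)-v(\bar y)|\le|y-\bar y||\bar y|^{\alpha-1}$. Given $Y^1_0=0$, the processes $\bar X^1$ and $Y^1$ are independent and $\bar Y^1=0$. Therefore
$$\int_0^T\mathbf E\big[|Y^1_t|^\alpha\wedge1;\,Y^1_0=0\big]dt\le CJ^{-1/2}.$$
As $\alpha<1$, the function $\sqrt J\,Y^1_t1_{Y^1_0=0}$ tends to zero in measure on $\Omega\times[0,T]$. It is bounded in $L^4$, so it tends to zero in $L^2$.

**Second coordinate.** Take $E=\{Y^1_0=Y^2_0=0\}$ in (5.1) and integrate over $t\in[T/2,T]$. This gives $J\int_0^{T/2}\mathbf E[\eta_t^2;E]\,dt\to0$. By Grönwall's lemma, $J\,\mathbf E[(Y^j_t-\bar Y^j_t)^2;E]\to0$, uniformly in $j$ and $t\le T/2$.

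The function $\varphi(y)=yv(y)$ is Lipschitz, and $\mu^J_t[\varphi]=\eta_t\mu^J_t[v]$. Hence
$$J\int_0^{T/2}\mathbf E\Big[\Big(\frac1J\sum_j\varphi(\bar Y^j_t)\Big)^2;E\Big]dt\to0 .$$
By independence, the left side equals $\frac{J-2}{4J}\int_0^{T/2}\mathbf E\varphi(\bar Y^1_t)^2dt$, which has a positive limit. This is a contradiction. ∎

### 5.3. Open questions

For isotropic CBO we have not reached all continuous objectives, and we do not know whether (Log) can be removed. The proof for CBS uses an exact finite-dimensional family of martingales, for which we have no counterpart when the noise depends on position. We have also not determined the minimal moment condition when (C) fails, in particular for bounded $f$. Finally, our constants depend on $T$, $\beta$ and $d$, and we do not track this dependence.
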